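\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathcal Z}
\def\F{\mathcal F}
\def\D{\mathcal D}
\def\N{\mathcal N}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\M{\mathsf M}
\def\rz{\mathbb R}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\dG{{\rm d}\Gamma}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Tr{\operatorname{Tr}}
\def\Op{\operatorname{Op}}

\title[The classical limit of self-interacting Bose fields]{The classical limit of self-interacting Bose fields: square-integrable interactions, general states and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Classical limit, coherent states, Wigner measures, Wick quantization, $P(\varphi)_2$ model.}

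\begin{document}

\begin{abstract}
We prove that Hepp's approximation for self-interacting Bose fields holds for every real square-integrable interaction, to all orders, and with an exponentially small error after optimal truncation. We also show that Wigner measures of general states are transported by the classical flow. Both results hold throughout the lifespan of the classical solution. This lifespan is infinite for finite-energy data under the usual stability conditions, and for all data in the $P(\varphi)_2$ model. It is not infinite in general: we construct a stable polynomial interaction for which a classical solution blows up.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Coherent states give a concrete meaning to Bohr's correspondence principle. When the Planck constant $\eps$ is small, such a state follows a classical orbit, and its shape follows the linearized flow. Hepp \cite{He} made this picture rigorous for particles and for some Bose fields. For Schr\"odinger operators with analytic potentials, Hagedorn and Joye \cite{HJ} showed that it can be refined to exponential accuracy. Expansions to all orders are also known for non-relativistic bosons \cite{GV,BPPS}.

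Self-interacting fields are harder, because the interaction is unbounded and does not conserve the number of particles. Ammari and Zerzeri \cite{AZ} describe the interaction by a vector $V=\oplus_nV^{(n)}$ of the Fock space. They obtain Hepp's approximation with error $O(\sqrt\eps)$ under two stability conditions and the doubly exponential decay condition
\begin{equation}\label{decay}
\sum_n e^{2\alpha\lambda^n}\|V^{(n)}\|^2<\infty\quad\text{for some }\alpha>0,\ \lambda>1 .
\end{equation}
Ammari, Malartre and Zerzeri \cite{AMZ} recently obtained expansions of any fixed order, still under \eqref{decay}; see also \cite{Ma} for an Egorov-type theorem on analytic Wick observables. Two questions are left open in \cite{AMZ}. The first is whether the classical solutions are global: the argument given in \cite{AZ} is found there to be incorrect, and global existence is established for the $P(\varphi)_2$ model with a spatial cutoff in $L^1\cap H^1$. The second, already raised in \cite{AZ}, is the extension to these models of the Wigner measure method, which applies to many-body systems and to the Nelson model \cite{AN,AF}.

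The purpose of this paper is to remove \eqref{decay} and to answer both questions. Our main theorem requires only $\sum_n\|V^{(n)}\|^2<\infty$, and it improves the accuracy from $O(\eps^{J/2})$ to $O(e^{-c/\eps})$. We then prove the propagation of Wigner measures for all states whose rescaled particle number is tight. Finally, we show that global existence can fail under all the hypotheses of \cite{AZ}, and that it holds for $P(\varphi)_2$ with every nonnegative cutoff in $L^1\cap L^2$.

\medskip\noindent
{Overview of the paper}: The results are stated in Section \ref{s2}. Section \ref{s3} contains the estimates on Wick operators. Coherent states are treated in Section \ref{s4} and Wigner measures in Section \ref{s5}. Section \ref{s6} deals with classical solutions of infinite energy.

\section{Preliminaries and main results}\label{s2}

We use the framework of \cite{AZ}. Let $\Z$ be a separable Hilbert space with norm $|\cdot|$, conjugation $z\mapsto\bar z$ and real subspace $\Z_0$. Let $\F=\Gamma_s(\Z)$ be its symmetric Fock space, $\Omega$ the vacuum and $\D_f$ the space of finite particle vectors. Throughout, $0<\eps\le1/128$. The creation and annihilation operators satisfy $[a(f),a^*(g)]=\eps\la f,g\ra$, and $\dG(A)$ is $\eps$ times the usual second quantization of $A$. We set
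\[
N=\dG(1),\quad \N=N/\eps,\quad H_0=\dG(A)/\eps,\quad
W(f)=e^{\frac i{\sqrt2}(a^*(f)+a(f))},\quad \W(\varphi)=W(-i\tfrac{\sqrt2}{\eps}\varphi).
\]
For $\sigma\ge0$, let $\F_\sigma$ be the domain of $e^{\sigma\N}$, with the $\eps$-independent norm $\|\Psi\|_\sigma=\|e^{\sigma(\N+1)}\Psi\|$.

The wave representation \cite{Si} is a unitary map $\mathcal R:\F\to L^2(M,\mu)$ with $\mathcal R\Omega=1$. It turns $\phi(f)=\eps^{-1/2}(a^*(f)+a(f))$, $f\in\Z_0$, into a centered Gaussian process with variance $|f|^2$. For $V\in\F$ write $\V=\mathcal RV$, and let $\M(V)$ be the operator on $\F$ corresponding to multiplication by $\V$. With $u=z+\bar z$, the symbol of $V$ and its Wick quantization are
\begin{equation}\label{symbol}
F_V(z)=\sum_{n\ge0}\frac{\la u^{\otimes n},V^{(n)}\ra}{\sqrt{n!}}=\int\V\,e^{\phi(u)-|u|^2/2}d\mu,
\qquad F_V^{Wick}=\M\big(\oplus_n\eps^{n/2}V^{(n)}\big).
\end{equation}
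Our only standing assumption is the following.
\begin{itemize}
\item[(A0)] $A$ is self-adjoint on $\Z$, $\V\in L^2(M,\mu)$ is real, and $H$ is any self-adjoint extension of $\dG(A)+F_V^{Wick}$ defined on $\D_f\cap\D(H_0)$.
\end{itemize}
The sum makes sense by Lemma \ref{number}. The stability conditions of \cite{AZ} are:
\begin{itemize}
\item[(A1)] $A$ commutes with the conjugation, and $A\ge m>0$.
\item[(A2)] $\V\in L^q(M,\mu)$ for some $q>2$, and $e^{-\tau\V}\in L^1(M,\mu)$ for all $\tau>0$.
\end{itemize}
The Hamiltonian considered in \cite{AZ} under these conditions satisfies (A0).

Let $\varphi_t=\Phi_t(\varphi_0)$, $0\le t<T^*(\varphi_0)$, be the maximal mild solution of
\begin{equation}\label{field}
i\partial_t\varphi_t=A\varphi_t+\partial_{\bar z}F_V(\varphi_t).
\end{equation}
We consider positive times; negative times are treated alike. Define $V_\varphi^{(n)}\in\otimes^n_s\Z$ by the Taylor expansion $F_V(\varphi+z)=\sum_nF_{V_\varphi^{(n)}}(z)$. In particular $V^{(1)}_\varphi=\partial_{\bar z}F_V(\varphi)$. Put
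\[
M_n(t)=\M(V^{(n)}_{\varphi_t}),\qquad
\omega(t)=\int_0^t\big(\Re\la\varphi_s,V^{(1)}_{\varphi_s}\ra-F_V(\varphi_s)\big)ds .
\]
Let $U_2(t,s)$ be the Bogoliubov propagator generated by $H_0+M_2(t)$ (Proposition \ref{quad}). Given $\Psi$, define the $\eps$-independent vectors
\begin{equation}\label{corr}
\Psi_0(t)=U_2(t,0)\Psi,\qquad
\Psi_j(t)=-i\sum_{n=3}^{j+2}\int_0^tU_2(t,s)M_n(s)\Psi_{j+2-n}(s)\,ds .
\end{equation}

\begin{thm}\label{main}
Assume {\rm(A0)}. Let $\varphi_0\in\Z$, $0\le t<T^*(\varphi_0)$, $0<\sigma\le\frac12$ and $\Psi\in\F_\sigma$. Set
\[
D=\|V\|\sup_{s\le t}e^{4|\varphi_s|^2},\qquad
\theta=\sigma e^{-4\int_0^t\|V^{(2)}_{\varphi_s}\|ds},\qquad
\Lambda=\frac{16}{\sqrt\theta}\Big(1+\frac{200Dt}{\theta}\Big).
\]
Then, for every integer $J\ge1$ with $\Lambda^2J\eps\le1$,
\begin{equation}\label{mainest}
\Big\|e^{-i\frac t\eps H}\W(\varphi_0)\Psi-e^{i\frac{\omega(t)}\eps}\W(\varphi_t)\sum_{j<J}\eps^{j/2}\Psi_j(t)\Big\|
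\le\Lambda\,(\Lambda^2J\eps)^{J/2}\|\Psi\|_\sigma .
\end{equation}
In particular, if $J=\lfloor(e\Lambda^2\eps)^{-1}\rfloor\ge1$, the error is at most $2\Lambda e^{-1/(6\Lambda^2\eps)}\|\Psi\|_\sigma$.
\end{thm}

\begin{remark}
(i) The case $J=1$, $\Psi\in\D_f$ is the estimate of \cite[Theorem 2.1]{AZ}, now without (A1), (A2) or \eqref{decay}, at every time at which $\varphi_t$ exists.

(ii) If the orbit is bounded, then $\Lambda\le Ce^{Ct}$ by \eqref{taylor}. So for each $\gamma\in(0,1)$ there is $c>0$ such that the optimally truncated error is $O(\exp(-\eps^{-\gamma}))$ up to the Ehrenfest time $c|\log\eps|$.

(iii) For fixed $J$ and $t$, the error is at most $C\eps^{J/2}\|(\N+1)^{2J+2}\Psi\|$. To see this, apply the theorem with $\sigma=2^{-l}$ to the part of $\Psi$ where $2^{l-1}\le\N+1<2^l$, and note that $\Lambda\le C2^{3l/2}$. When $\Lambda^2J\eps>1$, use \eqref{gevrey} and the triangle inequality instead.

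(iv) Neither the power $\eps^{J/2}$ nor the growth $J^{J/2}$ can be improved, apart from a factor $C^J$. Take $\Z=\mathbb C$, $\Psi=\Omega$ and $V^{(3)}_{\varphi_0}\neq0$, and let $b^*=a^*(1)/\sqrt\eps$. The operator $U_2(s,0)^*M_n(s)U_2(s,0)$ is a polynomial of degree at most $n$ in $b,b^*$. Hence the $3j$-particle component of $U_2(t,0)^*\Psi_j(t)$ comes from $j$ cubic vertices. It equals $(c(t)b^{*3})^j\Omega/j!$, where $c(0)=0$ and $c'(0)\ne0$. Thus $\|\Psi_j(t)\|\ge|c(t)|^j\sqrt{j!}$.
\end{remark}

We turn to general states. Let $\eps=\eps_k\to0$, let $\varrho_k$ be density matrices on $\F$, and let $\nu$ be a Borel probability measure on $\Z$. We write $\varrho_k\to\nu$ if
\[
\lim_{K\to\infty}\limsup_k\Tr(\varrho_k1_{N>K})=0
\quad\text{and}\quad
\Tr(\varrho_kW(\xi))\to\int e^{i\sqrt2\Re\la\xi,z\ra}d\nu(z)\quad(\xi\in\Z).
\]
The first condition is tightness of $N$. It follows from the usual hypothesis that $\Tr(\varrho_kN^\delta)$ is bounded for some $\delta>0$. The second says that $\nu$ is the Wigner measure of the sequence \cite{AN}.

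\begin{thm}\label{wigner}
Assume {\rm(A0)}. If $\varrho_k\to\nu$ and $T^*>t$ holds $\nu$-almost everywhere, then
\[
e^{-i\frac t\eps H}\varrho_k\,e^{i\frac t\eps H}\to(\Phi_t)_*\nu .
\]
\end{thm}

The last result concerns the lifespan. The $P(\varphi)_2$ model is given by $\Z=L^2(\rz)$, $A=(m^2-\partial_x^2)^{1/2}$ with $m>0$, and
\[
F_V(z)=\int g\,P\big(A^{-1/2}(z+\bar z)\big)\,dx .
\]
Here $P$ is a real polynomial bounded below and $0\le g\in L^1(\rz)\cap L^2(\rz)$. This defines a vector $V\in\D_f$; see \cite[Section 3.4]{AZ}.

\begin{thm}\label{life}
{\rm(i)} Under {\rm(A1)--(A2)}, the solution is global and bounded for every $\varphi_0\in\D(A^{1/2})$.

{\rm(ii)} In the $P(\varphi)_2$ model, the solution is global for every $\varphi_0\in\Z$.

{\rm(iii)} There exist $\Z$, $A$ and $V\in\oplus_{n\le10}\otimes_s^n\Z$ satisfying {\rm(A1)--(A2)}, and $\varphi_0\in\Z$, such that $T^*(\varphi_0)\le1$.

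{\rm(iv)} Under {\rm(A0)}, if $T^*=T^*(\varphi_0)$ is finite, then $1_{N\le K}\,e^{-iT^*H/\eps}\W(\varphi_0)\Omega\to0$ as $\eps\to0$, for every $K$.
\end{thm}

Thus Theorems \ref{main} and \ref{wigner} hold for all data and all times in the $P(\varphi)_2$ model. In general the restriction to the lifespan is necessary, even under \eqref{decay}. Indeed, by (iv), the state at time $T^*$ is asymptotically orthogonal to $\W(\varphi)\Psi$ for all fixed $\varphi$ and $\Psi$.

\medskip\noindent
{\sl Outline of the proofs}: Condition \eqref{decay} arises in \cite{AZ} from estimating the moments of $\N$ along $U_2$ one at a time. We propagate instead a weight $e^{\sigma(t)\N}$ whose width $\sigma(t)$ decreases but stays positive, as in the abstract Cauchy--Kovalevskaya theorem. The full interaction uses up a width of order $\eps$ only. The resulting bounds allow optimal truncation in the manner of \cite{HJ}. For Theorem \ref{wigner} we treat $N$ as an additional classical variable. This makes the phase space locally compact and gives an Egorov theorem in operator norm. The blow-up comes from converting a small mass at very high frequency into a large mass at lower frequency.

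\section{Wick quantization}\label{s3}

\subsection{Exponential number estimates}

\begin{lem}\label{number}
Let $\sigma\ge0$, $\delta>0$ and $\sigma+\delta\le1$. For $v\in\otimes^n_s\Z$ we have $\M(v)=\sum_{l=0}^nT_l$ on $\F_{\sigma+\delta}$, where $T_l$ changes $\N$ by $2l-n$ and
\begin{equation}\label{vertex}
\sum_l\|T_l\|_{\F_{\sigma+\delta}\to\F_\sigma}\le(16/\delta)^{n/2}\|v\| .
\end{equation}
If $\delta\ge64\eps$, then $\F_\delta\subset\D(F_V^{Wick})$ and $\|F_V^{Wick}\Psi\|\le2\|V\|\|\Psi\|_\delta$ for all $V\in\F$.
\end{lem}

\begin{proof}
Let $T_l$ be the part of the Wick polynomial $\M(v)$ with $l$ creation operators. On the $p$-particle sector it vanishes if $p<n-l$. Otherwise its norm there is at most
\[
\binom nl\frac{\|v\|}{\sqrt{n!}}\frac{\sqrt{p!\,(p+2l-n)!}}{(p+l-n)!}
\le\binom nl\|v\|\frac{(p+n)^{n/2}}{\sqrt{n!}}
\le\binom nl\|v\|(2\delta)^{-n/2}e^{\delta(p+n)} .
\]
Different sectors have orthogonal images. Hence the sum in \eqref{vertex} is at most $2^ne^{(\sigma+\delta)n}(2\delta)^{-n/2}\|v\|$, and $2e^2<16$.

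If $\delta\ge64\eps$, the terms of $\sum_n\eps^{n/2}\M(V^{(n)})\Psi$ are bounded by $2^{-n}\|V\|\|\Psi\|_\delta$. The sum equals $F_V^{Wick}\Psi$, because a subsequence of its partial sums converges almost everywhere to this product in the wave representation.
\end{proof}

Set $G_t=e^{itH/\eps}e^{-itH_0}$ and $F_t=e^{itH_0}F_V^{Wick}e^{-itH_0}$. Then
\begin{equation}\label{duhamel}
\partial_tG_t\Psi=\tfrac i\eps G_tF_t\Psi\qquad(\Psi\in\F_{64\eps}).
\end{equation}
This is clear on $\D_f\cap\D(H_0)$, and its integrated form extends by density. It is the only property of $H$ that we use.

\subsection{Translations}

\begin{lem}\label{shift}
For $V\in\F$ and $\varphi\in\Z$,
\begin{equation}\label{taylor}
\|V^{(n)}_\varphi\|\le2^{n/2}e^{4|\varphi|^2}\|V\| .
\end{equation}
On bounded sets, $\varphi\mapsto V_\varphi^{(n)}$ is continuous from the weak topology to the norm topology. For $0\le\sigma'<\sigma\le1$, the operator $\W(\varphi):\F_\sigma\to\F_{\sigma'}$ is bounded and depends smoothly on $\varphi$. On $\F_\delta$ with $\delta>64\eps$,
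\begin{equation}\label{conj}
\W(\varphi)^*F_V^{Wick}\W(\varphi)=\sum_{n\ge0}\eps^{n/2}\M(V^{(n)}_\varphi).
\end{equation}
\end{lem}

\begin{proof}
With $u=\varphi+\bar\varphi$, the binomial formula gives
\[
V^{(n)}_\varphi=\sum_{j\ge0}\binom{n+j}n^{1/2}\frac1{\sqrt{j!}}\big(\la u^{\otimes j}|\otimes1\big)V^{(n+j)} .
\]
The bound $\binom{n+j}n\le2^{n+j}$ and Cauchy--Schwarz yield \eqref{taylor}. The continuity statement is obvious if $\V$ is a polynomial in finitely many $\phi(f)$. Such $V$ are dense, so it holds in general by \eqref{taylor}.

Apply the first order number estimate $j$ times, each time losing the width $(\sigma-\sigma')/j$. This bounds a product of $j$ operators $a^\#(f)$ with $|f|\le1$ by $C^j\sqrt{j!}$ from $\F_\sigma$ to $\F_{\sigma'}$. So the exponential series of $\W(\varphi)$ has infinite radius of convergence in this operator norm. Finally, \eqref{conj} is the usual translation formula when $V$ and the vector lie in $\D_f$ \cite[Proposition 2.10]{AN}. Both sides are continuous on $\F\times\F_\delta$.
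\end{proof}

\section{Propagation of coherent states}\label{s4}

\subsection{Classical field equation}\label{local}

By \eqref{taylor}, $\partial_{\bar z}F_V$ is smooth. On each ball, it and its derivative are bounded by a constant times $\|V\|$. The contraction principle therefore gives a unique maximal mild solution of \eqref{field}, and $|\varphi_t|\to\infty$ as $t\to T^*$ if $T^*<\infty$. The function $\tilde\varphi_t=e^{itA}\varphi_t$ is $C^1$ and solves
\begin{equation}\label{vt}
\partial_t\tilde\varphi_t=v_t(\tilde\varphi_t),\qquad v_t(z)=-ie^{itA}(\partial_{\bar z}F_V)(e^{-itA}z).
\end{equation}
By Gronwall's lemma, the solution depends continuously on $(\varphi_0,V)\in\Z\times\F$, uniformly on compact subintervals of $[0,T^*)$.

\begin{proof}[Proof of Theorem \ref{life}\,{\rm(i)}]
Jensen's inequality for the probability measure $e^{\phi(u)-|u|^2/2}d\mu$ gives
\[
-\tau F_V(z)-\tfrac12|u|^2\le\log\int e^{-\tau\V}d\mu .
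\]
With $\tau=4/m$ we obtain $h(z):=\la z,Az\ra+F_V(z)\ge\frac m2|z|^2-C$. Let $P_n=1_{A\le n}$. The equation $i\dot z=Az+P_n\partial_{\bar z}F_V(z)$ on $P_n\Z$ conserves $h$, and $h(P_n\varphi_0)\to h(\varphi_0)$. So its solutions with data $P_n\varphi_0$ are bounded uniformly in $n$ and $t$. By Gronwall's lemma they converge to $\varphi_t$ for $t<T^*$. Hence $\varphi_t$ is bounded and $T^*=\infty$.
\end{proof}

\subsection{Time-dependent quadratic dynamics}

Let $Q(t)=e^{itH_0}M_2(t)e^{-itH_0}$ and $\kappa(t)=\|V^{(2)}_{\varphi_t}\|$.

\begin{prop}\label{quad}
There is a unique unitary propagator $\tilde U_2(t,s)$ such that $i\partial_t\tilde U_2(t,s)\Psi=Q(t)\tilde U_2(t,s)\Psi$ for $\Psi\in\bigcup_{\sigma>0}\F_\sigma$. The operators $U_2(t,s)=e^{-itH_0}\tilde U_2(t,s)e^{isH_0}$ satisfy, for $0<\sigma\le\frac12$,
\begin{equation}\label{width}
\|U_2(t,s)\Psi\|_{\sigma(t)}\le\|\Psi\|_\sigma,\qquad\sigma(t)=\sigma e^{-4|\int_s^t\kappa|}.
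\end{equation}
\end{prop}

\begin{proof}
Write $Q=Q_++Q_0+Q_+^*$, where $Q_+$ creates two particles and $Q_0$ is symmetric and commutes with $\N$. We have
\[
|\la\Theta,Q_+\Theta\ra|\le\frac\kappa{\sqrt2}\sum_p\sqrt{(p+1)(p+2)}\,\|\Theta^{(p)}\|\|\Theta^{(p+2)}\|\le\frac\kappa{\sqrt2}\la\Theta,(\N+1)\Theta\ra .
\]
The same bound holds for the bounded truncations $Q^n=1_{\N\le n}Q1_{\N\le n}$. Let $U^n$ be their propagators. For $\Psi\in\D_f$ and $t\ge s$, the vector $\Theta=e^{\sigma(t)(\N+1)}U^n(t,s)\Psi$ satisfies
\[
\partial_t\|\Theta\|^2=-8\kappa\sigma(t)\la\Theta,(\N+1)\Theta\ra+4\sinh(2\sigma(t))\Im\la\Theta,Q^n_+\Theta\ra\le0,
\]
since $2\sqrt2\sinh(2x)\le8x$ on $[0,\frac12]$. The case $t\le s$ is symmetric, so $U^n$ satisfies \eqref{width}.

By Lemma \ref{number}, $Q^n\to Q$ in norm from $\F_\delta$ to $\F$ for every $\delta>0$, locally uniformly in time. Duhamel's formula then shows that $U^n(t,s)$ and its adjoint $U^n(s,t)$ converge strongly. The limit is a unitary propagator which satisfies \eqref{width} and the equation. Uniqueness follows from the symmetry of $Q(t)$.
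\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Normalize $\|\Psi\|_\sigma=1$, and let $s\le t$ and $j\ge1$. Iterating \eqref{corr} writes $\Psi_j(s)$ as a sum over the sequences $n_1,\dots,n_l\ge3$ with $\sum_i(n_i-2)=j$. There are at most $2^j$ of them. Each term is an integral, over a simplex of volume at most $t^l/l!$, of a product of the vertices $M_{n_i}$ and of propagators $U_2$.

Let each vertex lose the width $\theta/(2l)$. By \eqref{vertex} and \eqref{taylor}, it then has norm at most $D(64l/\theta)^{n_i/2}$. The propagators multiply widths by factors at most $1$, whose product is at least $\theta/\sigma$. So the final width is at least $\theta/2$. Since $\sum_in_i=j+2l$ and $l\le j$, each term has $\F_{\theta/2}$ norm at most
\[
\frac{(Dt)^l}{l!}\Big(\frac{64l}\theta\Big)^{l+j/2}\le\Big(\frac{64eDt}\theta\Big)^l\Big(\frac{64j}\theta\Big)^{j/2}.
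\]
Therefore
\begin{equation}\label{gevrey}
\|\Psi_0(s)\|_{\theta/2}\le1,\qquad\|\Psi_j(s)\|_{\theta/2}\le(\Lambda^2j)^{j/2}.
\end{equation}
By interpolation and Lemma \ref{number}, $e^{isH_0}\Psi_j(s)$ is $C^1$ with values in $\F_{\theta/3}$, and
\begin{equation}\label{hier}
ie^{-isH_0}\partial_s\big(e^{isH_0}\Psi_j\big)=\sum_{n=2}^{j+2}M_n\Psi_{j+2-n}.
\end{equation}

Now consider
\[
\Theta(s)=e^{i\frac s\eps H}e^{i\frac{\omega(s)}\eps}\W(\varphi_s)\sum_{j<J}\eps^{j/2}\Psi_j(s)
=G_s\,e^{i\frac{\omega(s)}\eps}\,\W(\tilde\varphi_s)\sum_{j<J}\eps^{j/2}e^{isH_0}\Psi_j(s).
\]
The hypothesis $\Lambda^2J\eps\le1$ implies $\theta/3>64\eps$. Hence \eqref{duhamel} and Lemma \ref{shift} allow us to differentiate each factor. We use \eqref{conj}, \eqref{hier} and the standard identity (see \cite[Section 4.3]{AZ})
\[
i\eps\partial_s\W(\tilde\varphi_s)=\W(\tilde\varphi_s)\big(\Re\la\tilde\varphi_s,f\ra+a^*(f)+a(f)\big),\qquad f=i\partial_s\tilde\varphi_s=e^{isA}V^{(1)}_{\varphi_s}.
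\]
The term $n=0$ of \eqref{conj} cancels by the choice of $\omega$, and the term $n=1$ by this identity. Equation \eqref{hier} cancels the terms $M_n\Psi_j$ with $n\ge2$ and $j+n-2<J$. Thus
\[
\Theta'(s)=ie^{i\frac s\eps H}e^{i\frac{\omega(s)}\eps}\W(\varphi_s)\sum_{j<J}\ \sum_{n\ge J-j+2}\eps^{(j+n-2)/2}M_n(s)\Psi_j(s).
\]
Put $x=(\Lambda^2J\eps)^{1/2}\le1$, so that $(64\eps/\theta)^{1/2}\le x/2$. The norm of $M_n$ from $\F_{\theta/2}$ to $\F$ is at most $D(64/\theta)^{n/2}$. With \eqref{gevrey} we get
\[
\|\Theta'(s)\|\le\frac{64D}\theta\sum_{j<J}x^j\sum_{l\ge J-j}\Big(\frac x2\Big)^l\le\frac{128D}\theta x^J .
\]
Integration over $[0,t]$ proves \eqref{mainest}. For the stated choice of $J$ we have $x^J\le e^{-J/2}\le2e^{-1/(6\Lambda^2\eps)}$.
\end{proof}

\section{Propagation of Wigner measures}\label{s5}

\subsection{An extended phase space}

Give $\Z$ the weak topology and let
\[
X=\{(z,r)\in\Z\times\rz:\ |z|^2\le r\}.
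\]
Its subsets $\{r\le K\}$ are compact and metrizable. So $X$ is locally compact and $C_0(X)$ is separable. Let $\mathfrak Q$ be the $C^*$-algebra of bounded sequences $(B_k)$ of operators on $\F$, modulo those tending to zero in norm. The class $[B_k]$ has norm $\limsup\|B_k\|$. We often omit the index $k$.

Let $\mathcal T$ be the span of the functions $p(z)\chi(r)$, where $\chi\in C_c^\infty(\rz)$ and $p$ is a polynomial in finitely many $\la f,z\ra$ and their conjugates. Define $\Op(p\chi)=p^{Wick}\chi(N)$, and put $e_\xi(z)=e^{i\sqrt2\Re\la\xi,z\ra}$.

\begin{lem}\label{pi}
There is a $*$-homomorphism $\pi:C_0(X)\to\mathfrak Q$ with $\pi(c)=[\Op(c)]$ for $c\in\mathcal T$. It satisfies $[W(\xi)]\pi(c)=\pi(e_\xi c)$.
\end{lem}

\begin{proof}
We have $a(f)\chi(N)=\chi(N+\eps)a(f)$ and $\|a^\#(f)1_{N\le K}\|\le|f|\sqrt{K+\eps}$. Together with the commutation relations, this shows that $c\mapsto[\Op(c)]$ is a $*$-homomorphism on $\mathcal T$.

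Let $\gamma$ be a character of the closure of its range. On the elements $[\chi(N)]$ it is the evaluation at some $r\ge0$. For $\chi(r)=1$, the number $\gamma([p^{Wick}\chi(N)])$ is independent of $\chi$ and multiplicative in $p$. Shrinking the support of $\chi$ gives $|\gamma([a(f)\chi(N)])|\le\sqrt r|f|$. By the Riesz lemma, $\gamma$ is the evaluation at a point $(z,r)\in X$. Hence $\|[\Op(c)]\|\le\sup_X|c|$, and $\pi$ exists by the Stone--Weierstrass theorem.

It suffices to check the last identity for $c=\chi(r)$. There it follows from the exponential series of $W(\xi)\chi(N)$, which converges in norm uniformly in $\eps$.
\end{proof}

With $v_s$ as in \eqref{vt}, consider the vector field
\[
Y_s(z,r)=\big(v_s(z),\,2\Re\la z,v_s(z)\ra\big).
\]
It conserves $r-|z|^2$. By Lemma \ref{shift} it is continuous from $\rz\times X$ to $\Z\times\rz$ with the norm topology. We write $Y_sc$ for the derivative of $c$ along it.

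\begin{lem}\label{comm}
For $c\in\mathcal T$, the commutator $\frac i\eps[F_s,\Op(c)]$ is bounded by $C_c\|V\|$, uniformly in $s$ and $\eps$. Its class in $\mathfrak Q$ is $\pi(Y_sc)$.
\end{lem}

\begin{proof}
Let $v\in\otimes_s^n\Z$. Lemma \ref{number} with $\delta=64\eps$ gives $F_v^{Wick}=\sum_lS_l$, where $\sum_l\|S_l1_{N\le K}\|\le2^{-n}e^{64(K+\eps)}\|v\|$ for all $K$. Moreover,
\[
[S_l,\chi(N)]=S_l\big(\chi(N)-\chi(N+(2l-n)\eps)\big),\qquad
[F_v^{Wick},a^\#(f)]=\pm\eps\sqrt n\,F_{v'}^{Wick},
\]
where $v'\in\otimes_s^{n-1}\Z$ is a contraction of $v$ with $\|v'\|\le|f|\|v\|$. The Leibniz rule yields
\[
\eps^{-1}\|[F_v^{Wick},\Op(c)]\|\le C(1+n)^Ce^{64\eps n}2^{-n}\|v\| .
\]
This is summable in $n$, since $\eps\le1/128$. Conjugation by $e^{isH_0}$ changes neither $\chi$ nor the norms $|f|$, so the bound is uniform in $s$.

If $\V$ is a polynomial in finitely many $\phi(f)$, the same two identities give the class $\pi(Y_sc)$. In particular, the first one produces the coefficient of $\partial_rc$, which is $-i(\bar z\cdot\partial_{\bar z}-z\cdot\partial_z)F_V(e^{-isA}z)=2\Re\la z,v_s(z)\ra$. The general case follows by density in $V$, using \eqref{taylor}.
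\end{proof}

\subsection{An Egorov theorem}

Fix $t$ and $K$. Let $\vartheta(r)$ be smooth, equal to $1$ for $r\le K$ and to $0$ for $r\ge K+1$. For a finite rank orthogonal projection $P$ put
\[
Y^P_s(z,r)=\big(Pv_s(Pz),\,2\Re\la Pz,v_s(Pz)\ra\big).
\]
The fields $\vartheta Y_s$ and $\vartheta Y_s^P$ conserve $r-|z|^2$. On $\{|z|^2<r+1\}$ they are bounded and Lipschitz in norm, uniformly in $P$. Let $\Xi_{s,s'}$ and $\Xi^P_{s,s'}$ be their global flows.

As $P\uparrow1$, we have $\vartheta Y^P\to\vartheta Y$ in norm, uniformly on $[0,t]\times X$. This follows from the weak-to-norm continuity of $v$ and the weak compactness of balls. By Gronwall's lemma, $\Xi^P\to\Xi$ uniformly. Each $\Xi^P_{s,s'}$ is continuous on $X$, so each $\Xi_{s,s'}$ is a homeomorphism of $X$. It follows that
\[
O_K=\{x\in X:\ \Xi_{s,0}(x)\in\{r<K\}\text{ for }0\le s\le t\}
\]
is open. Orbits starting in $O_K$ are orbits of $Y$, and $\bigcup_KO_K=\{(z,r)\in X:T^*(z)>t\}$.

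\begin{prop}\label{egorov}
If $c\in C_c(\Xi_{t,0}(O_K))$, then $[G_t]\pi(c)[G_t^*]=\pi(c\circ\Xi_{t,0})$.
\end{prop}

\begin{proof}
First let $c_s$ be a polynomial in $s$ with coefficients in $\mathcal T$. The operator $\Op(c_s)$ acts within finitely many particle sectors. So \eqref{duhamel} gives, in the weak sense,
\[
G_t\Op(c_t)G_t^*-\Op(c_0)=\int_0^tG_s\big(\Op(\partial_sc_s)+\tfrac i\eps[F_s,\Op(c_s)]\big)G_s^*\,ds .
\]
The integrand is uniformly bounded. Lemma \ref{comm} and the reverse Fatou lemma yield
\begin{equation}\label{dual}
\big\|[G_t]\pi(c_t)[G_t^*]-\pi(c_0)\big\|\le\int_0^t\sup_X|(\partial_s+Y_s)c_s|\,ds .
\end{equation}
By polynomial approximation in the $C^1$ norm, \eqref{dual} extends to all $C^1$ functions of $(s,Pz,r)$ which vanish on $X\cap\{r\ge K\}$.

By density we may assume that $c$ is a smooth function of $(P_0z,r)$, with $P_0$ of finite rank. To preserve the support condition, compose an approximant from $\mathcal T$ with a smooth map that is close to the identity and vanishes near $0$. For $P\ge P_0$ set $c_s=c\circ\Xi^P_{t,s}$. For large $P$ this function is supported in $\{r<K\}$, and its gradient is bounded uniformly in $P$. Hence $(\partial_s+Y_s)c_s=\vartheta(Y_s-Y_s^P)c_s$ tends to $0$ uniformly as $P\uparrow1$. Since $c_0\to c\circ\Xi_{t,0}$ uniformly, \eqref{dual} proves the claim.
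\end{proof}

\begin{proof}[Proof of Theorem \ref{wigner}]
It is enough to prove that every subsequence has a further subsequence with the asserted convergence. We may therefore assume that there is a positive measure $\hat\nu$ on $X$ such that $\Tr(\varrho_kB_k)\to\int c\,d\hat\nu$ whenever $[B_k]=\pi(c)$. By tightness and Lemma \ref{pi}, $\hat\nu$ is a probability measure with first marginal $\nu$. Thus $\hat\nu(\bigcup_KO_K)=1$.

Given $\delta>0$, choose $K$ and $c\in C_c(\Xi_{t,0}(O_K))$ with $0\le c\le1$ and $\int c\circ\Xi_{t,0}\,d\hat\nu>1-\delta$. Represent $\pi(c)$ by operators $0\le B_k\le1$, and put $\tilde\varrho_k=G_t^*\varrho_kG_t$. Proposition \ref{egorov} gives
\[
\lim\Tr(\tilde\varrho_k(1-B_k))<\delta,\qquad
\Tr(\tilde\varrho_kW(\xi)B_k)\to\int(e_\xi c)\circ\Xi_{t,0}\,d\hat\nu .
\]
By Cauchy--Schwarz, $|\Tr(\tilde\varrho_kS(1-B_k))|\le\sqrt\delta$ for large $k$ and all $\|S\|\le1$. Take first $S=1_{N>K+1}$. Since $\|SB_k\|\to0$, this proves tightness. Next take $S=W(\xi)$ and let $\delta\to0$. We get $\Tr(\tilde\varrho_kW(\xi))\to\int e_\xi(e^{itA}\Phi_tz)\,d\nu(z)$. The identity $e^{itH_0}W(\xi)e^{-itH_0}=W(e^{itA}\xi)$ concludes the proof.
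\end{proof}

\begin{proof}[Proof of Theorem \ref{life}\,{\rm(iv)}]
Let $0\le\chi\in C_c^\infty(\rz)$ equal $1$ on $[0,K]$. Let $f_\eps(t)$ be the expectation of $\chi(N)$ in $e^{-itH/\eps}\W(\varphi_0)\Omega$. By Lemma \ref{comm}, $f_\eps$ is Lipschitz uniformly in $\eps$. Since $\W(\varphi)^*N\W(\varphi)\to|\varphi|^2$ strongly on $\D_f$, Theorem \ref{main} gives $f_\eps(t)\to\chi(|\varphi_t|^2)$ for $t<T^*$. This limit vanishes for $t$ near $T^*$. Hence $f_\eps(T^*)\to0$.
\end{proof}

\section{Classical solutions of infinite energy}\label{s6}

\subsection{The $P(\varphi)_2$ model}

We prove Theorem \ref{life}\,(ii). We combine Bourgain's splitting of the data into low and high frequencies \cite{Bo} with the energy flux through the null lines $x\pm t={\rm const}$.

After absorbing a factor $2$ into $P$, the field $u=A^{-1/2}(\varphi_t+\bar\varphi_t)$ solves
\[
\Box u+m^2u+gP'(u)=0,\qquad\Box=\partial_t^2-\partial_x^2 ,
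\]
and $|\varphi_t|$ is equivalent to the $H^{1/2}\times H^{-1/2}$ norm of $(u,u_t)$. The equation is affine if $p=\deg P\le2$. So let $p\ge4$, and add a constant to get $P(y)\ge c(1+|y|^p)$. Data in $H^1\times L^2$ give global solutions, by conservation of energy. We shall bound their $H^{1/2}\times H^{-1/2}$ norm on $[0,T]$ in terms of $T$ and a bound $R$ on its initial value. This suffices, by density and Section \ref{local}. The implicit constants below depend only on $T,R,m,g,P$.

\smallskip\noindent{\sl Step 1: the energy inequality.}
Let $K$ be a large power of $2$. Let $\ell$ and $\ell'$ solve the free wave equation, with the parts of the data at frequencies $K<|\xi|\le K^p$ and $|\xi|>K^p$ respectively. Both have the form $a(x-t)+b(x+t)$, with $a,b$ bounded in $H^{1/2}$. In particular $\|\ell\|_\infty\lesssim\sqrt{\log K}$. Put $y=u-\ell'$ and $v=y-\ell$. Then
\[
\Box v+m^2v+gP'(y)=f:=g\big(P'(y)-P'(u)\big)-m^2(\ell+\ell').
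\]
The density $\mathsf e=\frac12(v_t^2+v_x^2+m^2v^2)+gP(y)$ satisfies $\partial_t\mathsf e-\partial_x(v_tv_x)=fv_t+gP'(y)\ell_t$.

For $\tau\le T$ let $\Sigma=[0,\tau]\times\rz$. Let $E(\tau)$ be the supremum of the integrals $\int\mathsf e\,dx$ at times $t\le\tau$ and of the integrals $\int gP(y)\,dt$ over null segments in $\Sigma$. It is continuous in $\tau$, and $E(0)\le C_0K$. Since $\mathsf e\pm v_tv_x\ge gP(y)$, the divergence theorem gives
\begin{equation}\label{flux}
E(\tau)\le C_0K+\sup_{\Sigma'}\Big|\iint_{\Sigma'}\big(fv_t+gP'(y)\ell_t\big)\Big| .
\end{equation}
Here $\Sigma'$ is the part of $\Sigma$ lying in the past of a horizontal line or of a null line. Assume $E(\tau)\le2C_0K$. We will show that the supremum in \eqref{flux} is $O(K^{1-1/p}\log K)$. For a fixed large $K$, continuity then gives $E(T)\le2C_0K$, which is the required bound.

The assumption implies $|y|\lesssim K^{1/2}$ on $\Sigma$. Also $\|\ell'\|_{L^\infty_xL^2_t}\lesssim K^{-p/2}$ and $\|\ell'\|_{L_x^\infty L_t^{2p-2}}\lesssim1$. As $g\in L^2$, we get $\|f\|_{L^2(\Sigma)}\lesssim1$. So $fv_t$ contributes $O(K^{1/2})$ to \eqref{flux}.

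\smallskip\noindent{\sl Step 2: high time frequencies of $y$.}
Continue $v$ outside $\Sigma$ as a free wave, keeping $y=v+\ell$. Then $\|(v_t,v_x)\|_{L^2_x}\lesssim K^{1/2}$ at all times, and hence
\[
|y(t,x)-y(t',x)|\lesssim(K|t-t'|)^{1/2}+\sqrt{\log K}.
\]
Let $S_\lambda=\psi(-i\partial_t/\lambda)$, where $\psi\in C_c^\infty(-1,1)$ is even and equals $1$ on $[-\frac12,\frac12]$. Put $y_\lambda=S_\lambda y$ and $\eta=|y|+K^{1/p}$. For $\lambda\ge K^{1-1/p}$ we have
\begin{equation}\label{eta}
|y_\lambda(t',x)|\lesssim\eta(t,x)(1+\lambda|t-t'|),\qquad\int_\gamma g\eta^j\,dx\lesssim K^{j/p}\quad(0\le j\le p),
\end{equation}
where $\gamma$ is any horizontal line or null segment in $\Sigma$. The second bound uses H\"older's inequality and $g\in L^1$.

We use the translation invariant norms
\begin{gather*}
\|w\|_{\mathsf X}=\inf\{\|a\|_2+\|b\|_2:\ |w|\le a(x-t)+b(x+t)\},\\
\|h\|_{\mathsf Y}=\sum_\pm\Big\|\int|h(t,\cdot\pm t)|\,dt\Big\|_2 .
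\end{gather*}
Clearly $\iint|hw|\le\|h\|_{\mathsf Y}\|w\|_{\mathsf X}$ and $\|1_\Sigma h\|_{\mathsf Y}\lesssim\|h\|_{L^2(\Sigma)}$. Cauchy--Schwarz on null lines and \eqref{eta} give
\begin{equation}\label{pot}
\big\|1_\Sigma\,g(P'(y)-P'(y_\lambda))\big\|_{\mathsf Y}\lesssim\|1_\Sigma\,g\eta^{p-2}(y-y_\lambda)\|_{\mathsf Y}\lesssim K^{1-2/p}\|y-y_\lambda\|_{\mathsf X}.
\end{equation}
Next, $(1-S_\mu)w=k(\mu\,\cdot)*\partial_tw$, with a fixed bounded and rapidly decreasing kernel $k$. By d'Alembert's formula, the retarded solution of $\Box w=h$ satisfies $\|\partial_tw\|_{\mathsf X}\le\|h\|_{\mathsf Y}$. Since $1-S_\mu=(1-S_\mu)(1-S_{\mu/2})$, we deduce
\begin{equation}\label{Theta}
\Theta(\mu):=\mu^{1/2}\|y-y_\mu\|_{\mathsf X}\lesssim1+\mu^{-1/2}\big\|(1-S_{\mu/2})1_\Sigma\big(f-m^2v-gP'(y)\big)\big\|_{\mathsf Y}.
\end{equation}
The term $1$ accounts for the initial data. In particular $\Theta(\mu)\lesssim K^{p/2}$ for $\mu\ge1$.

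Take $\mu=4p\lambda$ with $\lambda\ge K^{1-1/p}$. Because $P'$ is a polynomial of degree less than $p$, we have $S_{\mu/2}P'(y_\lambda)=P'(y_\lambda)$. Therefore, by \eqref{eta},
\[
|(1-S_{\mu/2})1_\Sigma\,gP'(y_\lambda)|=|[1_\Sigma,S_{\mu/2}]\,gP'(y_\lambda)|\lesssim\sum_{t_0\in\{0,\tau\}}\frac{g(x)\eta(t_0,x)^{p-1}}{(1+\lambda|t-t_0|)^2}.
\]
By Young's inequality $L^1*L^2\subset L^2$, its $\mathsf Y$ norm is $O(\lambda^{-1/2}K^{1-1/p})$. Inserting this and \eqref{pot} in \eqref{Theta} gives
\[
\Theta(4p\lambda)\lesssim1+\frac{K^{1/2}}{\lambda^{1/2}}+\frac{K^{1-1/p}}\lambda+\frac{K^{1-2/p}}\lambda\Theta(\lambda)\lesssim K^{1/(2p)}+K^{-1/p}\Theta(\lambda).
\]
After $p^2$ iterations we find, for large $K$, that $\Theta(\lambda)\lesssim K^{1/(2p)}$ for all $\lambda\ge K/(2p)$.

\smallskip\noindent{\sl Step 3: the flux.}
Split $\ell$ into $O(\log K)$ pieces $\ell^\mu$ with frequencies $\mu<|\xi|\le2\mu$, where $\mu\ge K$. They satisfy $\|\ell^\mu_t\|_{\mathsf X}\lesssim\mu^{1/2}$ and $\|\ell_t^\mu\|_\infty\lesssim\mu$. Let $\lambda=\mu/(2p)$. By \eqref{pot} and Step 2,
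\[
\iint_\Sigma g\,|P'(y)-P'(y_\lambda)|\,|\ell^\mu_t|\lesssim K^{1-2/p}\Theta(\lambda)\lesssim K^{1-1/p}.
\]
The function $h=P'(y_\lambda)\ell^\mu_t$ has no time frequencies in $(-\mu/2,\mu/2)$. So it is the time derivative of $k(\mu\cdot/4)*h$, which is $O(\eta^{p-1})$ by \eqref{eta}. Integrating first in $t$ bounds $\iint_{\Sigma'}gh$ by integrals of $g\eta^{p-1}$ over $\partial\Sigma'$. These are $O(K^{1-1/p})$. Summing over $\mu$ completes the proof.\qed

\subsection{A stable polynomial interaction with blow-up}

We prove Theorem \ref{life}\,(iii). The space $\Z_0$ is an orthogonal sum of blocks indexed by $k\ge k_0$, with $k_0$ large. Put $R_k=2^k$ and $t_k=1-1/k$. Block $k$ starts with norm $O(1/k)$ and reaches the amplitude $R_k$ during $[t_k,t_{k+1}]$. It can do so quickly because its coupling is amplified by block $k-1$. The idea of assembling a blow-up from successive two-mode transfers comes from Tao's work on the averaged Navier--Stokes equation \cite{Tao}. Below, $u=z+\bar z$, and $c,C$ denote absolute constants.

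\smallskip\noindent{\sl Step 1: the blocks.}
Fix $k$. Let $\rho_j=2^{-j/2}R_k$, and let $J$ be the least integer with $\rho_J\le1/k$. Then $J\le3k$ and $\rho_J\ge1/(2k)$.

The block contains $J+1$ planes, with orthonormal bases $(e_j,e_j')$, $0\le j\le J$. On the $j$-th plane we set $A=2^jK_k$, where $K_k\ge1$ is chosen later. Define the following functions of $u\in\Z_0$:
\[
w_j=\la e_j,u\ra+i\la e'_j,u\ra,\qquad x_j=w_j/\rho_j,\qquad\ell_j=\rho_j^{-2}\Im(\overline{w_{j+1}}\,w_j^2)\quad(j<J).
\]

The block also contains $2J$ copies of $\ell^2(\mathbb N)$, which we call clocks. On each of them $A={\rm diag}(\pi(2n+1))_{n\ge0}$. A clock can reproduce a prescribed signal, as follows. Let $s(t)$ be a real function supported in an interval of length $h$ in $[0,1]$, with Lipschitz constant at most $2/h$. Its antiperiodic extension is $2\Re\sum_{n\ge0}c_ne^{-i\pi(2n+1)t}$. Since $\sum(1+h^2n^2)|c_n|^2\le Ch$, Cauchy--Schwarz gives $\sum|c_n|\le C$. Put $g_n=k^2|c_n|^{1/2}$ and $z_n=c_n/g_n$, with $z_n=0$ if $c_n=0$. Then
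\[
|g|\le Ck^2,\qquad|z|\le Ck^{-2},\qquad\la g,2\Re\,e^{-itA}z\ra=s(t)\quad(0\le t\le1).
\]

Divide $[t_k,t_{k+1}]$ into equal intervals $I_{J-1},\dots,I_0$, in chronological order. Let $\beta_j$ be a tent function on $I_j$, with a height in $[0,1]$ to be chosen. The clocks provide linear forms $m_j(u)$, $n_j(u)$ and initial data such that, under the free motion,
\[
m_j=\sin\beta_j(t),\qquad n_j=1-\cos\beta_j(t).
\]
In the planes we take the initial data $\sum_j\rho_jx_j(0)\mathbf e_j$, where $\mathbf e_j=(e_j+ie_j')/2$. Here $x_j(0)=R_k^{-2}$ for $j<J$, and $x_J(0)>0$ is fixed by $|x(0)|=1$. The data of the block have squared norm $O(k^{-2})$. So the blocks together define a vector $\varphi_0\in\Z$. Condition (A1) holds with $m=1$.

\smallskip\noindent{\sl Step 2: the interaction.}
On block $k$ consider the polynomials
\[
b_k=(|x|^2-1)^4+\sum_{j<J}\big(\ell_j^2-m_j\ell_j+(m_j^2+n_j^2-2n_j)^2\big),\qquad B_k=e^{-\Delta/2}b_k,
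\]
where $\Delta$ is the Laplacian in $u$. Let $q_k$ be the coordinate $w_0$ of block $k$. Put $a_{k_0}=R_{k_0}^{3/2}$ and $a_k=R_k^{-1/2}(1+|q_{k-1}|^2)$ for $k>k_0$. Substituting the Gaussian process for $u$, we define
\[
\V=\sum_{k\ge k_0}a_kB_k .
\]
We have $\|a_kB_k\|_{L^4}\le k^CR_k^{-1/2}$ for $k>k_0$. So the series converges in $L^4$ and almost everywhere, and $V\in\oplus_{n\le10}\otimes^n_s\Z$. By \eqref{symbol}, the symbol of a polynomial is obtained by applying $e^{\Delta/2}$. Hence
\[
F_V(z)=\sum_k\tilde a_k(u)\,b_k(u),\qquad\tilde a_{k_0}=a_{k_0},\quad\tilde a_k=R_k^{-1/2}(3+|q_{k-1}|^2).
\]

We check (A2). The polynomials $\ell_j$ and $m_j\ell_j$ are harmonic. Thus $e^{-\Delta/2}$ fixes $m_j\ell_j$, and
\[
e^{-\Delta/2}\ell_j^2=\sum_{l=0}^3\frac{(-1)^l}{l!}|\nabla^l\ell_j|^2\ge\ell_j^2-k^C(1+|x|^4).
\]
Also $\ell_j^2-m_j\ell_j\ge-m_j^2/4$. The images under $e^{-\Delta/2}$ of the remaining terms of $b_k$ are bounded below by $|x|^8-k^C(1+|x|^6)$ and by $\frac12(m_j^2+n_j^2)^2-k^C$. Therefore $B_k\ge\frac12|x|^8-k^C$, and
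\[
\V\ge-{\rm const}+\sum_kZ_k,\qquad Z_k=\tfrac12R_k^{-17/2}|q_k|^8-k^CR_k^{-1/2}|q_k|^2 .
\]
The $Z_k$ are independent. For each $\tau>0$ all the integrals $\int e^{-\tau Z_k}d\mu$ are finite, and for large $k$ they are at most $(1-2\tau k^CR_k^{-1/2})^{-1}$. Their product is finite, which proves (A2) for any choice of the heights and of the $K_k$.

\smallskip\noindent{\sl Step 3: the induction.}
Call system $k$ the one obtained by keeping only the blocks, the data and the terms of $\V$ of index at most $k$. We choose the parameters of block $k$ so that
\begin{equation}\label{ind}
\text{the solution of system $k$ exists on $[0,1]$, and }|q_k(t)|\ge R_k/2\text{ on }[t_{k+1},1].
\end{equation}
Suppose this has been done for $k-1$. Let $\tilde a(t)$ be the value of $\tilde a_k$ along the solution of system $k-1$. Then $\tilde a\ge R_k^{3/2}/16$ on $[t_k,1]$. For $k=k_0$ this bound holds by definition.

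Define a real path $x(t)$, constant outside $[t_k,t_{k+1}]$, as follows. On $I_j$ only $x_j$ and $x_{j+1}$ move, according to
\begin{equation}\label{gate}
\dot x_j=\lambda x_jx_{j+1},\qquad\dot x_{j+1}=-\lambda x_j^2,\qquad\lambda(t)=\tilde a(t)\sin\beta_j(t)/\rho_{j+1}.
\end{equation}
This conserves $|x|=1$. The solution is $x_j=d/\cosh s$, $x_{j+1}=-d\tanh s$, with $d$ constant and $\dot s=d\lambda$. We choose the heights successively, so that $s=0$ at the end of each $I_j$. If this has been done on the earlier intervals, then at the start of $I_j$ we have $\frac12\le d\le1$ and $-\log(2R_k^2)\le s<0$. Height $1$ would increase $s$ by at least $cR_k^{1/2}k^{-3}$, which exceeds $\log(2R_k^2)$ because $k_0$ is large. So a suitable height exists, by continuity. With these choices, $x(t)=(1,0,\dots,0)$ for $t\ge t_{k+1}$.

We now work in the interaction picture \eqref{vt}. The vector field of system $k$ has the form $v(t,K_kt,z)$, where $v(t,\alpha,z)$ does not depend on $K_k$. It is continuous, $2\pi$-periodic in $\alpha$, and uniformly Lipschitz in $z$ on bounded sets. Let $\zeta(t)$ be the path which is the solution of system $k-1$ in the old blocks, is constant in the new clocks, and equals $\sum_j\rho_jx_j(t)\mathbf e_j$ in the new planes. We claim that
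\begin{equation}\label{avg}
\dot\zeta(t)=\frac1{2\pi}\int_0^{2\pi}v(t,\alpha,\zeta(t))\,d\alpha .
\end{equation}

In $v(t,\alpha,\zeta(t))$ the force is evaluated at the point where $w_j=e^{i2^j\alpha}r_j$ with $r_j=\rho_jx_j(t)$, $m_j=\sin\beta_j$ and $n_j=1-\cos\beta_j$. At this point $\ell_j$, $|x|^2-1$ and $m_j^2+n_j^2-2n_j$ all vanish. Hence $b_k=0$ and $\nabla b_k=-\sum_jm_j\nabla\ell_j$. So the new interaction exerts no force on the old blocks or on the clocks.

In the $l$-th plane, $\nabla\ell_j=\gamma_l(\cos(2^l\alpha)e_l'-\sin(2^l\alpha)e_l)$. The only nonzero coefficients are $\gamma_j=2r_jr_{j+1}/\rho_j^2$ and $\gamma_{j+1}=-r_j^2/\rho_j^2$. The mean over $\alpha$ of $ie^{i2^l\alpha}(\cos(2^l\alpha)e_l'-\sin(2^l\alpha)e_l)$ is $\mathbf e_l$. Thus on $I_j$ equation \eqref{avg} reads $\dot r_l=\tilde a\,m_j\gamma_l$. Since $\rho_j^2=2\rho_{j+1}^2$, this is \eqref{gate}, and the claim is proved.

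By \eqref{avg} and periodicity,
\[
\sup_{0\le t\le1}\Big|\zeta(t)-\zeta(0)-\int_0^tv(s,K_ks,\zeta(s))\,ds\Big|\to0\qquad(K_k\to\infty).
\]
By Gronwall's lemma, the solution of system $k$ exists on $[0,1]$ for large $K_k$ and converges uniformly to $\zeta$. Along $\zeta$ we have $|q_k|=R_k$ on $[t_{k+1},1]$. So \eqref{ind} holds once $K_k$ is large enough.

\smallskip\noindent{\sl Step 4: conclusion.}
The data and the interaction of system $k$ converge to $(\varphi_0,V)$ in $\Z\times\F$. If $T^*(\varphi_0)>1$, continuous dependence would make the solutions of these systems bounded on $[0,1]$, uniformly in $k$. This contradicts \eqref{ind}. Hence $T^*(\varphi_0)\le1$.\qed

\end{document}
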